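\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Al}{\mathfrak A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dpi}{\operatorname{diam}_\pi}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Vanishing of the conductivity in interacting fermions on $\Z^d$\\
with multi-frequency quasi-periodic disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

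\begin{document}
\maketitle

\begin{abstract}
We study interacting fermions on $\Z^d$ in a strong quasi-periodic potential
$f(\theta+\omega x)$ with any number of frequencies. For almost every analytic or smooth $f$
we find a single threshold for the hopping and the interaction, valid for all frequencies in a
Diophantine class and for all densities. Below it, for almost every phase, the ground state is
unique, its correlations decay exponentially, and both the Drude weight and the Kubo
conductivity vanish at $T=0$. The proof uses Ward identities, a KAM scheme in which resonant
clusters are treated non-perturbatively, and a many body Wegner estimate.
\end{abstract}

\section{Introduction}

A strong aperiodic potential turns a gas of independent fermions into an insulator \cite{A}.
For random potentials this was proved in \cite{FS,AM}. For quasi-periodic potentials, which
describe quasi-crystals and cold atoms in optical lattices, the difficulty depends on the
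number of frequencies. Cosine-like potentials with one frequency were treated in \cite{Si,FSW}.
Potentials with several frequencies required different methods \cite{BGS,B,JLS}; see
\cite{CSZ} for recent progress at a fixed Diophantine frequency. Another approach fixes the
frequencies and proves localization for typical sampling functions, or \emph{hulls}. It was
developed by Chulaevsky \cite{C1} and by Chulaevsky and Sodin \cite{CS}, and a related method is
due to Chan \cite{Ch}.

Much less is known in the presence of interaction. There are theorems for a fixed number of
quasi-periodic particles \cite{C2,BK}, but they are not uniform in that number. Localization of
all states at positive density is a delicate problem, reviewed in \cite{Hu}. For the ground
state at positive density, Mastropietro proved exponential decay of correlations in
quasi-periodic chains \cite{M1,M2}. In \cite{M}, the work closest to ours, he extended this to
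$\Z^d$ and deduced that the Drude weight is zero. There the potential is
$\bar\phi(\vec\omega\cdot\vec x)$ with $\bar\phi$ an even function of \emph{one} angle, and the
chemical potential satisfies a Diophantine condition. Among the problems left open in \cite{M}
are the following: to treat potentials depending on several angles, to cover an interval of
densities, and to decide whether the conductivity itself vanishes, with or without an average
over the phase.

We solve these three problems for almost every hull, in any dimension and with any number of
frequencies.

With one angle, a site is resonant when its phase is close to one of two points, and a
Diophantine condition keeps resonant sites far apart. With several angles the resonant phases
form a hypersurface. Two neighbouring sites can then both lie arbitrarily close to the Fermi
level, so their interaction cannot be expanded in a power series. Moreover, a resonant cluster
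can have neutral excitations of arbitrarily small energy, and such energies do not depend on the
chemical potential.

We therefore define resonances through the exact many body gaps of finite boxes. We show that
the ground state is localized if resonant boxes are sparse on all scales, and that they are
sparse for almost every hull. The two statements are proved by a joint induction.

Several ingredients are adapted from earlier work. The multiscale picture is that of \cite{FS}.
Conjugation to an operator whose local terms annihilate the vacuum is used for gapped systems in
\cite{BHM,FP}, and our commutator bounds are of the type in \cite{ADHH}. Variational control of
large local perturbations of such operators appears in \cite{BDDF}, with stretched exponential
bounds; we combine this idea with Combes--Thomas weights \cite{CT}. Propagating the
transversality of resultants through the scales is an idea of Eliasson \cite{E} for one
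particle. Variation of the hull as a source of Wegner estimates comes from \cite{Ch,C1,CS}.

The model is defined in \S2 and the result is stated and discussed in \S3. In \S4 the statements
on transport are derived from the decay of correlations. Normal forms are studied in \S5 and
the multiscale analysis is carried out in \S6. In \S7 we count resonances, and in \S8 we prove
the decay of correlations.

\section{Interacting fermions with multi-frequency disorder}

Let $a_x^\pm$, $x\in\Z^d$, be fermionic creation and annihilation operators and
$n_x=a^+_xa^-_x$. We write $\Al_X$ for the algebra generated by the $a^\pm_x$ with $x\in X$, and
$|\cdot|$ for the maximum norm. The Hamiltonian, including the chemical potential, is
\begin{equation}\label{ham}
H=\sum_x v_xn_x+\sum_x\sum_{i=1}^d\Big[-\frac\e2\big(a^+_{x+e_i}a^-_x+a^+_xa^-_{x+e_i}\big)
+\lambda n_xn_{x+e_i}\Big],\qquad v_x=f(\theta+\omega x)-\mu .
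\end{equation}
Here $f:\T^b\to\R$ with $b\ge1$ arbitrary, $\theta\in\T^b$, and $\omega$ is a $b\times d$ matrix.
Its rows are the frequency vectors $\vec\omega_1,\dots,\vec\omega_b$. We assume, for some $C_0>0$
and some integer $\tau\ge1$, that
\begin{equation}\label{dio}
\|\omega x\|_{\T^b}\ge C_0|x|^{-\tau},\qquad x\in\Z^d\setminus\{0\}.
\end{equation}

``Almost every hull'' refers to the law $\PP$ of
\begin{equation}\label{hull}
f(\theta)=f_0(\theta)+\sum_{n\in\Z^b}c_n\big(z_n\cos2\pi n\cdot\theta+z'_n\sin2\pi n\cdot\theta\big),
\qquad c_n\ge C_1^{-1}e^{-C_1|n|},\quad \sum_n|n|c_n<\infty .
\end{equation}
Here $f_0$ is any fixed Lipschitz function, $C_1$ is any positive constant, and $z_n,z_n'$ are
independent standard Gaussians. For instance, if $f_0$ is analytic and $c_n=C_1^{-1}e^{-C_1|n|}$
with $C_1$ large, then $f$ is a typically small analytic perturbation of $f_0$.

A state $\langle\cdot\rangle$ of the infinite system is a \emph{ground state} if
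$\langle O^*[H,O]\rangle\ge0$ for all local $O$. In its GNS representation it is given by a vector
$\Psi$, and the dynamics is generated by an operator $\sH\ge0$ with $\sH\Psi=0$. Limit points of
finite volume Gibbs states as $L\to\infty$ and $\beta\to\infty$ are ground states \cite{BR}, so
this limit exists when the ground state is unique. The truncated Euclidean correlations are
\[
\langle O;O'\rangle_t=(\Psi,Oe^{-t\sH}O'\Psi)-\langle O\rangle\langle O'\rangle,\qquad t\ge0 .
\]
For even observables, the Fourier transform of the time ordered correlation is
\[
\chi_{p_0}(O,O')=\int_0^\infty\big(e^{ip_0t}\langle O;O'\rangle_t+e^{-ip_0t}\langle O';O\rangle_t\big)\,dt .
\]
The current and the diamagnetic term are
\[
j^i_x=\frac{\e}{2i}\big(a^+_{x+e_i}a^-_x-a^+_xa^-_{x+e_i}\big),\qquad
\mathsf t^i_x=-\frac\e2\big(a^+_{x+e_i}a^-_x+a^+_xa^-_{x+e_i}\big).
\]
As in \cite{M}, the Drude weight and the conductivity are defined from the zero temperature,
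infinite volume correlations by
\[
\mathcal K^i_y(p_0)=\sum_x\chi_{p_0}(j^i_x,j^i_y)+\langle \mathsf t^i_y\rangle,\qquad
D^i_y=\lim_{p_0\to0}\mathcal K^i_y(p_0),\qquad
\sigma^i_y=\lim_{p_0\to0}\frac{\mathcal K^i_y(p_0)}{p_0}.
\]

\section{Main result}

For $\e=\lambda=0$ the ground state fills the sites with $v_x<0$. Changing the occupation of a
site costs $|v_x|$, which in general is not bounded away from zero. The next theorem says that
this insulator is stable.

\begin{theorem}\label{main}
Fix $d,b\ge1$, $C_0$ and $\tau$. For $\PP$-almost every $f$ there is $\e_0>0$ such that the
following holds for \emph{every} $\omega$ satisfying \eqref{dio}, \emph{every} $\mu$ with
$|\mu|\le\sup|f|+1$, and all $|\e|,|\lambda|\le\eb$ with $0<\eb\le\e_0$.
\begin{enumerate}
\item For almost every $\theta$ the ground state is unique. There is a function $\xi\ge1$ on
$\T^b$, with all moments bounded uniformly in $\omega,\mu,\e,\lambda$, such that
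\begin{equation}\label{decay}
|\langle O';O\rangle_t|+|\langle O;O'\rangle_t|\le
C_N\,\frac{\eb^{\,c\,(|x-y|-\xi_y)_+}}{(1+e^{-\sqrt{\xi_y}}\,t)^N},\qquad \xi_y=\xi(\theta+\omega y).
\end{equation}
This holds for all $N$, all $t\ge0$, and all even or odd $O',O$ of norm at most one supported
within distance one of $x$ and $y$ respectively. The constant $c>0$ is absolute.
\item For almost every $\theta$ and all $y,i$ one has $\mathcal K^i_y(p_0)=O(p_0^2)$. In particular
\[
D^i_y=0,\qquad \sigma^i_y=0 .
\]
\item The conductivity also vanishes if the phase is averaged first:
$p_0^{-1}\int\mathcal K^i_y(p_0)\,d\theta\to0$ as $p_0\to0$.
\item The density $\int\langle n_0\rangle\,d\theta$ is continuous in $\mu$ and takes every value in
$[0,1]$.
\end{enumerate}
\end{theorem}

The bound \eqref{decay} covers the two-point function and the density and current correlations.
The decay rate is proportional to $|\log\eb|$, as in \cite{M}. The number of angles is arbitrary,
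and no symmetry of $f$, counterterm, or condition on the Fermi level is needed. Once $f$ is fixed,
no set of Diophantine frequencies, densities or small couplings is removed.

The price is that the hull and the phase are typical. The theorem makes no claim on a prescribed
hull such as $\cos2\pi\theta_1+\cos2\pi\theta_2$. For the same reason it does not reprove the result
of \cite{M} for a prescribed even function of one angle, where the local time scale is also better
than our $e^{\sqrt{\xi_y}}$. Typicality of $f$ is used only to verify the condition $(S_k)$ of \S6.
Prescribed hulls, spin rotation invariant models and positive temperature are not treated here.

Below, $C$ and $c$ denote positive constants that depend at most on $d,b,C_0,\tau,C_1$.

\section{Vanishing of the Drude weight and of the conductivity}

We derive items 2 and 3 from item 1. Write $p=p_0\neq0$ and $Q=1-|\Psi)(\Psi|$. Then
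\[
\chi_p(O,O')=(\Psi,OQ(\sH-ip)^{-1}O'\Psi)+(\Psi,O'Q(\sH+ip)^{-1}O\Psi).
\]
This gives $|p\chi_p(O,O')|\le2\|O\|\|O'\|$ and the Ward identities
\begin{equation}\label{ward}
\chi_p([H,O],O')=-\langle[O,O']\rangle-ip\chi_p(O,O')=-\chi_p(O,[H,O']).
\end{equation}
For observables as in \eqref{decay} and small $\e_0$ we also have, uniformly in $p$,
\begin{equation}\label{far}
|\chi_p(O',O)|\le Ce^{-|x-y|}\qquad\text{if }|x-y|\ge2\xi_y .
\end{equation}

Let $X=\sum_x(x_i-y_i)n_x$. Then $[H,X]=i\sum_xj^i_x$ and $[X,j^i_y]=i\mathsf t^i_y$. Apply
\eqref{ward} with $O'=j^i_y$ and with $O=X$ or $O=\sum_xn_x$, restricted to a large box. The
boundary terms tend to zero by \eqref{far}, and we obtain
\begin{equation}\label{dip}
\frac{\mathcal K^i_y(p)}p=-\sum_x(x_i-y_i)\chi_p(n_x,j^i_y),\qquad \sum_x\chi_p(n_x,j^i_y)=0 .
\end{equation}
The Hamiltonian is real, so its unique ground state is invariant under complex conjugation. Hence
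$\langle n_x;j^i_y\rangle_t$ is purely imaginary and $\chi_0(n_x,j^i_y)=0$. Using
$|e^{ipt}-1|\le|p|t$ and \eqref{decay} in \eqref{dip}, we find
\[
|\mathcal K^i_y(p)|\le C\xi_y^{d+1}e^{2\sqrt{\xi_y}}\,p^2 .
\]
This is item 2.

The last constant need not be integrable in $\theta$, so item 3 requires a second Ward identity.
Put
\[
A_l(x)=\int\chi_p(n_x,j^l_0)\,d\theta,\qquad B(x)=\int\chi_p(n_x,n_0)\,d\theta .
\]
At fixed $p$ these decay faster than any power of $|x|$, by \eqref{far} and the moment bounds on
$\xi$. Since $[H,n_0]=i\sum_l(j^l_{-e_l}-j^l_0)$, covariance and \eqref{ward} give
$\sum_l(A_l(x+e_l)-A_l(x))=pB(x)$. Multiply by $x_i^2/2$, sum over $x$ and use \eqref{dip}:
\[
\frac1p\int\mathcal K^i_0(p)\,d\theta=\frac12\int\sum_xx_i^2\,p\chi_p(n_x,n_0)\,d\theta .
\]
The integrand is bounded by $C\xi(\theta)^{d+2}$, and it tends to zero almost everywhere by
\eqref{decay}. Dominated convergence proves item 3.

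\section{Normal forms and perturbation theory}

In this section $\Lambda\subset\Z^d$ is finite. We identify the occupation basis with the subsets
of $\Lambda$ and denote the vacuum by $\vac$. We set
\[
P_X=\prod_{x\in X}(1-n_x),\qquad Q_X=1-P_X,\qquad N_X=\sum_{x\in X}n_x\ge Q_X .
\]
Resonant regions will be contracted to points by a map $\pi:\Lambda\to\R^d$ with
$|\pi(x)-x|\le h$. We write $\dpi X=\diam\pi(X)$. Distances without a subscript are the ordinary
ones.

A \emph{normal form} with rate $\kappa\ge1$ and slack $g>0$ is an operator
\[
G=\sum_x\gamma_xn_x+\sum_Xh_X,\qquad h_X\in\Al_X\ \text{even},\quad h_X\ge0,\quad h_X\vac=0,
\]
such that
\begin{equation}\label{slack}
g+3\Sigma_x\le\gamma_x\le1,\qquad \Sigma_x=\sum_{X\ni x,\ \dpi X>0}\|h_X\|e^{\kappa\dpi X}.
\end{equation}
Several terms may have the same support. Terms with $\dpi X=0$ may be large. Note that
$h_X=Q_Xh_XQ_X\le\|h_X\|N_X$.

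Let $D$ be a real function of the configuration. Call it \emph{admissible} if it changes by at
most $\dpi X$ between any two configurations that agree outside $X$ and both meet $X$. Then
$z\mapsto e^{zD}h_Xe^{-zD}$ has exponential type at most $\dpi X$, and its norm on the imaginary
axis is $\|h_X\|$. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{PL}
\|e^{\kappa D}h_Xe^{-\kappa D}\|\le e^{\kappa\dpi X}\|h_X\| .
\end{equation}
The conjugated operator is still annihilated by $P_X$ on both sides, and it equals $h_X$ if
$\dpi X=0$.

\subsection*{Large perturbations}

The first lemma says that a region governed by a normal form stays empty at low energy, whatever
the Hamiltonian is elsewhere.

\begin{lemma}\label{agmon}
Let $G$ be a normal form, $A\subset\Lambda$, $r\ge8h$ and $A^+=\{x\in\Lambda:\dist(x,A)\le r\}$.
In some representation of $\Al_\Lambda$ let
\[
\sH=G+\sE+\sZ\ge0,
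\]
where $\sE,\sZ$ are self-adjoint, $\sE$ commutes with $\Al_{A^+}$, and $\|\sZ\|\le\zeta$. Suppose
that
\[
\Theta:=g^{-1/2}\big(4\zeta+2|A^+|e^{-\kappa r/4}\big)^{1/2}\le1/4 .
\]
\begin{enumerate}
\item[(a)] For all $t\ge0$, $\|Q_Ae^{-t\sH}\varphi\|\le(e^{-gt}+\Theta)\|\varphi\|$. If
$\varphi=P_{A^+}\varphi$, then $\|Q_Ae^{-t\sH}\varphi\|\le2\Theta\|\varphi\|$.
\item[(b)] Unit vectors $\psi$ in the spectral subspace $\sH\le g/2$ satisfy
$\|Q_A\psi\|^2\le2\Theta$.
\item[(c)] In finite dimension, let $E_j$ and $E'_j$ be the ordered eigenvalues of $\sH$ and of its
compression to the range of $P_A$. If $E_j\le g/2$, then
\[
E_j\le E'_j\le E_j+C\Big(1+\sum_{X\cap A\ne\emptyset}\|h_X\|\Big)\Theta^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Put $\rho=r/4$, $u(x)=\min_{y\in A}|\pi(x)-\pi(y)|$ and
$A_t=\{u\le t\}$. Then $A_{3\rho}\subset A^+$.

\emph{Emptying a region.} Define
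\[
\Phi_t(O)=\sum_{E\subset A_t}c_E^*Oc_E,\qquad c_E=P_{A_t}\prod_{x\in E}a^-_x,\qquad t\le3\rho .
\]
This map is positive and unital. It fixes $\sE$ and the even operators supported outside $A_t$,
and it annihilates the terms of $G$ supported in $A_t$. Since $\Phi_t(\sH)\ge0$,
\[
\sH\ge\sH-\Phi_t(\sH)\ge\sum_{x\in A_t}\gamma_xn_x-\sum_{X\text{ cut}}\Phi_t(h_X)-2\zeta .
\]
Here $X$ is cut if it meets both $A_t$ and its complement, which forces $\dpi X>0$.

Take $t=2\rho+\min(\rho,T)$, where $T$ is an exponential random variable of rate $\kappa$. Let
$p_x=\min(1,e^{-\kappa(u(x)-2\rho)})$. A site $x\in A_{3\rho}$ lies in $A_t$ with probability $p_x$.
A set $X$ is cut with probability at most $e^{\kappa\dpi X}p_x$, for any $x\in X$. If
$X\subset A_{3\rho}$ we use $\Phi_t(h_X)\le\|h_X\|N_X$. Otherwise we use $\Phi_t(h_X)\le\|h_X\|$ and
choose $x\in X$ with $p_x\le e^{-\kappa\rho}$. Averaging over $t$ and using $\Sigma_x\le1/3$ gives
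\begin{equation}\label{reset}
\sH\ge\sum_{x\in A_{2\rho}}(\gamma_x-\Sigma_x)n_x-2\zeta-\tfrac13|A^+|e^{-\kappa\rho}.
\end{equation}

\emph{Weights.} The function $D(E)=\min(\rho,\min_{x\in E}u(x))$, with $D(\emptyset)=\rho$, is
admissible. The operator $W=e^{-\kappa D}$ belongs to $\Al_{A_\rho}$ and satisfies $Q_A\le W\le1$.
We have
\[
\Re(W^2\varphi,\sH\varphi)=(W\varphi,\sH W\varphi)+\Re(W\varphi,[W,\sH]\varphi).
\]
Only $\sZ$ and the $h_X$ with $X\cap A_\rho\ne\emptyset$, $\dpi X>0$ contribute to the commutator.
By \eqref{PL}, the terms with $X\subset A_{2\rho}$ contribute at most
$2\sum_{x\in A_{2\rho}}\Sigma_x(W\varphi,n_xW\varphi)$ in modulus. The other terms have
$\dpi X>\rho$ and contribute at most $\frac23|A^+|e^{-\kappa\rho}\|\varphi\|^2$. On the range of
$P_{A_{2\rho}}$ we have $W=e^{-\kappa\rho}$, so
\[
(W\varphi,N_{A_{2\rho}}W\varphi)\ge\|W\varphi\|^2-e^{-2\kappa\rho}\|\varphi\|^2 .
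\]
Together with \eqref{slack} and \eqref{reset}, these bounds yield
$\Re(W^2\varphi,\sH\varphi)\ge g\|W\varphi\|^2-g\Theta^2\|\varphi\|^2$. Therefore
\begin{equation}\label{semi}
\|We^{-t\sH}\varphi\|^2\le e^{-2gt}\|W\varphi\|^2+\Theta^2\|\varphi\|^2 .
\end{equation}

\emph{Conclusion.} Item (a) follows from \eqref{semi}; in its second case
$\|W\varphi\|=e^{-\kappa\rho}\|\varphi\|\le\Theta\|\varphi\|$. For (b), write $\psi=e^{-t\sH}\varphi$
with $\|\varphi\|^2\le e^{gt}$, and choose $e^{-gt}=\Theta$. For such $\psi$, positivity of $\sH$
gives
\[
(P_A\psi,\sH P_A\psi)\le(\psi,\sH\psi)+2\|Q_A\sH P_A\|\,\|Q_A\psi\|,\qquad \|P_A\psi\|^2\ge1-2\Theta .
\]
Item (c) follows by the min-max principle.
\end{proof}

\subsection*{Small perturbations}

For a family $F=(F_X)$ with $F_X\in\Al_X$, which we identify with its sum, put
\[
\|F\|_{\kappa,\nu}=\sup_{z}\sum_{X:\,z\in\pi(X)}\|F_X\|e^{\kappa\dpi X+\nu|\pi(X)|},\qquad
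\|F\|_s=\|F\|_{\kappa,s^{-3d}} .
\]
If the terms of $S$ are even, only overlapping terms contribute to $[S,F]$. Hence
\[
\|[S,F]\|_{\kappa,\nu'}\le\frac4{e(\nu-\nu')}\|S\|_{\kappa,\nu}\|F\|_{\kappa,\nu},\qquad \nu'<\nu .
\]
Iterating with $n$ equal decrements of $\nu$ gives
\begin{equation}\label{ad}
\|\mathrm{ad}_S^nF\|_{\kappa,\nu/2}\le n!\,\big(8\|S\|_{\kappa,\nu}/\nu\big)^n\|F\|_{\kappa,\nu}.
\end{equation}

An \emph{$s$-frame} for a Hamiltonian $H\in\Al_\Lambda$ consists of a map $\pi$, a unitary
$U\in\Al_\Lambda$ of definite parity, and a decomposition
\[
U^*HU=\text{const}+G+V .
\]
Here $G$ is a normal form, the terms of $V$ are even and self-adjoint, and
\begin{equation}\label{frame}
h\le s^2,\qquad g^{-1},\ \|G\|_s\le e^{\sqrt s},\qquad \|V\|_s\le e^{-s},\qquad
\|U^*a^-_xU\|_s\le3-1/s .
\end{equation}
The last bound refers, for each $x$, to a decomposition into odd terms whose supports contain $x$.

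The next lemma improves the precision of a frame at a summable cost in the rate. This is what
leads to exponential, and not only stretched exponential, decay.

\begin{lemma}\label{kam}
Let $s\ge s_*(d)$. An $s$-frame with $\kappa\ge2$ gives an $s'$-frame, $s'=3s/2$, with the same $\pi$
and
\[
\kappa'=\kappa-1/s,\qquad g'\ge g-e^{-s/2},\qquad \|G'\|_{s'}\le\|G\|_s+e^{-s/2},\qquad
\|V'\|_{s'}\le e^{-5s'/4}.
\]
\end{lemma}

\begin{proof}
The symbol $\lesssim$ hides factors $e^{C\sqrt s}$. Put $\nu=s^{-3d}$, and note that
$s'^{-3d}\le\nu/2$. Call a set \emph{short} if its $\pi$-diameter is at most $s^2$, and \emph{long}
otherwise. A short set has at most $1/\nu$ sites. The weight of a long set decreases by a factor
$e^{-s}$ at least when $\kappa$ is replaced by $\kappa'$.

Let $[Y]$ be the set of sites that $\pi$ maps into the smallest coordinate box containing $\pi(Y)$.
Then $\dpi[Y]=\dpi Y$, and each site lies in at most $s^C$ short sets of the form $[Y]$.

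Fix a short set $X$. The function $D_X(E)=\dpi(X\cup E)$ is admissible. Put
$\|\varphi\|_{X,\kappa}=\|e^{\kappa D_X}\varphi\|$, and let $\Pi_X$ be the projection on
$\{D_X\le s^2\}$. For an even vector $\varphi\perp\vac$, let $\varphi_Z$ be its component on the
configurations $E$ with $[X\cup E]=Z$. Define the linear map
\[
\mathcal C_X(\varphi)=\sum_{Z\text{ short}}|\varphi_Z\rangle\langle0|,
\]
where each summand is regarded as an element of $\Al_Z$. Then
$\mathcal C_X(\varphi)\vac=\Pi_X\varphi$ and $\mathcal C_X(\varphi)^*\vac=0$. For either of the two
rates,
\begin{equation}\label{cre}
\|\mathcal C_X(\varphi)\|_{\kappa,\nu}\lesssim\|\Pi_X\varphi\|_{X,\kappa}.
\end{equation}

\emph{The generator.} By \eqref{slack} and \eqref{PL},
$\Re\,e^{\kappa D_X}Ge^{-\kappa D_X}\ge gN_\Lambda$. So the solution $\psi_X\perp\vac$ of
$G\psi_X=-Q_\Lambda V_X\vac$ satisfies
\[
\|\psi_X\|_{X,\kappa}\le g^{-1}w_X,\qquad w_X:=\|V_X\|e^{\kappa\dpi X}.
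\]
Set $S_X=\mathcal C_X(\psi_X)-\mathcal C_X(\psi_X)^*$, $S=\sum_{X\text{ short}}S_X$ and $U'=Ue^S$.
The terms of $S_X$ lie within distance $3s^2$ of $X$, so $\|S\|_s\lesssim e^{-s}$. By \eqref{ad},
the last bound in \eqref{frame} holds for $U'$ and $s'$. Moreover,
\[
e^{-S}(G+V)e^S=G+\sum_{X\text{ short}}T_X+V_1,\qquad T_X=V_X+[G,S_X],\qquad
\|V_1\|_{\kappa',\nu/2}\lesssim e^{-2s}.
\]
Here $V_1$ collects the long terms of $V$ and the higher commutators.

\emph{The first order terms.} Each $T_X$ is a sum of self-adjoint terms $T_{X,Y}$ with $Y\supset X$
and $\sum_Y\|T_{X,Y}\|e^{\kappa\dpi Y}\lesssim w_X$. The whole family has
$\|T\|_{\kappa,\nu/2}\lesssim e^{-s}$, so its long terms can be added to $V_1$.

Let $\varphi_{X,Y}=Q_\Lambda T_{X,Y}\vac$. For short $Y$ the operator
\[
W_{X,Y}=T_{X,Y}-\langle0|T_{X,Y}\vac-\mathcal C_X(\varphi_{X,Y})-\mathcal C_X(\varphi_{X,Y})^*
\]
is self-adjoint, is supported in $[Y]$, and annihilates $\vac$. We write it as
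\[
\big(W_{X,Y}+\|W_{X,Y}\|N_{[Y]}\big)-\|W_{X,Y}\|N_{[Y]} .
\]
The first part is positive and becomes a new term $h_{[Y]}$. The second part is absorbed in the
$\gamma_x$. This defines $G'$, and it changes $\gamma_x$, $\Sigma_x$ and $\|G\|_s$ by
$\lesssim e^{-s}$.

What remains of $T_X$ is a constant plus $\mathcal C_X(\varphi_X)+\mathcal C_X(\varphi_X)^*$, where
\[
\varphi_X=\sum_{Y\text{ short}}\varphi_{X,Y}=-G(1-\Pi_X)\psi_X-\sum_{Y\text{ long}}\varphi_{X,Y}.
\]
The last sum is $\lesssim e^{-s}w_X$ in the norm $\|\cdot\|_{X,\kappa'}$, and so is
$(1-\Pi_X)\psi_X$. A term $h_Y$ contributes to $\Pi_XG(1-\Pi_X)$ only if $\dpi Y>0$ and
$\dist(Y,X)\le3s^2$. By \eqref{PL}, this operator is therefore bounded by $s^C$ in the same norm.
Thus $\|\Pi_X\varphi_X\|_{X,\kappa'}\lesssim e^{-s}w_X$, and \eqref{cre} gives
$\|V'\|_{s'}\lesssim e^{-2s}$. Since $5s'/4<2s$, the lemma follows.
\end{proof}

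\section{Multiscale decomposition and renormalization}

Let $\alpha=22\tau+15$ and let $\ell_0$ be a large integer. Define $\ell_{k+1}=2^{\ell_k^4}$ and
\begin{gather*}
q_k=\ell_k^2,\qquad m_k=q_0\cdots q_k,\qquad M_k=e^{\ell_k^5},\qquad s_k=\ell_k^{4\alpha},\qquad
L_k=\ell_k^3s_k\quad(k\ge1),\\
\delta_k=e^{-\ell_k^\alpha},\qquad g_k=\delta_k^2,\qquad \eta_k=e^{-\ell_k^{2\alpha}},
\end{gather*}
with $L_0=0$ and $m_{-1}=1$. For large $\ell_0$, any fixed power of $\ell_{k-1}$ is smaller than
$\ell_k$, and any fixed power of $\ell_k$ is smaller than $M_{k-1}$. In particular
$m_k\le\ell_k^3$, $12m_{k-1}\le\ell_k$, and $g_{k-1},\eta_{k-1}^2\ge e^{-\ell_k}$. We assume
$|v_x|\le\ell_0$, and we take $\e_0$ small depending on $\ell_0$.

For a rectangle $\Lambda$, let $H_\Lambda(v)$ be the sum of the terms of \eqref{ham} supported in
$\Lambda$. Its \emph{excitation energies} are the numbers $E_j-E_0$, $j\ge0$, counted with
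multiplicity, and its \emph{gap} is $E_1-E_0$. Replacing $v$ by $v+u$ changes them by at most
$\|u\|_1=\sum_x|u_x|$. We say that one list of numbers \emph{embeds} in another with error
$\epsilon$ if there is an injection that moves each entry by at most $\epsilon$.

A rectangle $B$ is \emph{$k$-resonant} if $\diam B\le L_k$ and the gap of $H_B(v)$ is at most
$\delta_k$. For $k=0$ this means that $B=\{x\}$ with $|v_x|\le\delta_0$. Our sparseness condition is
\begin{quote}
$(S_k)$\quad No set of diameter at most $M_k$ meets $q_k$ pairwise disjoint $k$-resonant
rectangles.
\end{quote}

\subsection*{The resonant sets}

Fix a rectangle $\Lambda$. We define sets $R_k=R_k(\Lambda)$ such that, if $(S_0),\dots,(S_k)$ hold,
\begin{equation}\label{sparse}
\text{every set of diameter at most $M_k$ contains at most $m_k$ points of $R_k$.}
\end{equation}
Let $R_0$ be the set of $0$-resonant sites of $\Lambda$. For $k\ge1$ put $r_k=\ell_k^2s_k$, and start
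from the rectangles $\{y\in\Lambda:|y-x|\le6r_k\}$, $x\in R_{k-1}$. Whenever two rectangles
intersect, replace them by the smallest rectangle containing both.

A rectangle formed from $n$ initial ones has diameter at most $12r_kn$. The first one with
$n>m_{k-1}$ would have $n\le2m_{k-1}$, and this contradicts \eqref{sparse} at level $k-1$. So we end
with a family $\mathcal B_k$ of disjoint rectangles of diameter at most $L_k$. Let $R_k$ be the part
of $R_{k-1}$ that lies in the $k$-resonant members of $\mathcal B_k$. Then $(S_k)$ implies
\eqref{sparse}. We also let $\mathcal B_0$ be the family of all single sites of $\Lambda$.

For $R\subset\Lambda$, let $H^R_\Lambda(v)$ be $H_\Lambda(v)$ with $v_x$ replaced by $1$ on $R$. This
removes the resonances at those sites. We restore the true potential one level at a time.

\begin{proposition}\label{msa}
Let $k\ge0$ and assume $(S_j)$ for $j<k$. Let $v'$ be real with $\|v'-v\|_1\le\delta_k/2$. The sets
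$R_k$ and $\mathcal B_k$ below are those defined by $v$.
\begin{enumerate}
\item[(a)] For every $s\ge2s_k$ of the form $(3/2)^ns_0$, the operator $H^{R_k}_\Lambda(v')$ has an
$s$-frame with
\[
\kappa\ge\tfrac14|\log\eb|,\qquad h\le\ell_kL_k,\qquad g\ge g_k,\qquad \|G\|_s\le e^{s_k},\qquad
\|V\|_s\le e^{-5s/4}.
\]
\item[(b)] Let $\diam\Lambda\le L_{k+1}$. The excitation energies of $H_\Lambda(v')$ that are at most
$\delta_k$ embed, with error $e^{-s_k/5}$, in the list of sums $\sum_{B\in\mathcal B_k}e_B$, where
$e_B$ runs over the excitation energies of $H_B(v')$.
\end{enumerate}
\end{proposition}

We will use the following consequence of the last bound in \eqref{frame}. If a site or bond term
$O$ is at distance $j$ from $Y\subset\Lambda$, the terms of $U^*OU$ that meet $Y$ have total norm at
most $C\|O\|e^{-\kappa(j-2h)}$. Summing over sites and bonds gives, for $r\ge\max(8h,\ell_0)$:
\begin{quote}
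$(*)$\quad Take a sum of even site and bond terms, each of norm at most $3\ell_0$ and at distance at
least $r$ from $Y$. After conjugation by $U$ it is an even operator supported outside $Y$, up to an
error of norm $|Y|e^{-\kappa r/2}$.
\end{quote}

\begin{proof}[Proof of Proposition \ref{msa}]
\emph{Level zero.} Take $\pi(x)=x$ and $\kappa=\frac12|\log\eb|$. Let $U$ exchange particles and
holes at the sites outside $R_0$ where $v'_x<0$. The potential term becomes $\sum_xw_xn_x$ with
$\delta_0/2\le w_x\le2\ell_0$. Put $\gamma_x=2g_0$ and $h_{\{x\}}=(w_x-2g_0)n_x$. The bond terms form
$V$, and $\|V\|_{s_0}\le C\eb^{1/2}$. For small $\e_0$ this is an $s_0$-frame, and Lemma \ref{kam}
gives (a). Item (b) holds as soon as $CL_1^d\e_0\le e^{-s_0/5}$.

\emph{Notation for level $k\ge1$.} Write $\ell=\ell_k$, $r=r_k$, $L=L_k$, $R=R_{k-1}$ and
$m=m_{k-1}$. All Hamiltonians have potential $v'$. By induction $H^R_\Lambda$ has a frame with
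$s_k\le s<3s_k/2$ and
\[
h\le\ell,\qquad g^{-1},\ \|G\|_s\le e^\ell,\qquad \|V\|_s\le e^{-5s/4},\qquad \kappa\ge2 .
\]
For $B\in\mathcal B_k$ put $Y_j=Y_j(B)=\{x\in\Lambda:\dist(x,R\cap B)\le jr\}$. Then $Y_6\subset B$.

Let $D_B$ be the sum of those terms of $\sum_{x\in R\cap B}(v'_x-1)U^*n_xU$ that are supported in
$Y_1$. We call \emph{tails} the other terms of these sums, together with the terms of $G$ that meet
some $Y_2(B)$ without being contained in $Y_3(B)$. Tails have $\pi$-diameter at least $r/2$, and
$r/\ell=\ell s_k$. Hence
\begin{equation}\label{tails}
\|\text{tails}\|_{\kappa-1/\ell,\,s^{-3d}}\le e^{2\ell}e^{-r/2\ell}\le e^{-2s}.
\end{equation}
Let $K_B$ be $D_B$ plus the terms of $G$ supported in $Y_3$. Let $\widehat K_B\in\Al_{Y_2}$ be its
compression to the vacuum of the annulus $A_B=Y_3\setminus Y_2$.

\emph{Step 1: comparison of spectra.} We apply Lemma \ref{agmon} three times. In each case we
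subtract the ground state energy and compare excitation energies below $g_{k-1}/4$.

(i) Apply it on $Y_3$ to $K_B$, with $A=A_B$ and $\zeta=0$. The excitation energies of $K_B$ and of
$\widehat K_B$ agree up to $e^{-s/4}$. A normalized ground state $\psi_B$ of $K_B$ satisfies
$\|Q_{A_B}\psi_B\|\le e^{-r/10}$.

(ii) Apply it to $U^*(H_B+N_{\Lambda\setminus B})U$, again with $A=A_B$. The operators
$H_B+N_{\Lambda\setminus B}$ and $H_\Lambda^{R\setminus B}$ differ only at distance at least $r$ from
$Y_4$. By $(*)$, our operator is $G+D_B$, plus an even operator supported outside $Y_4$, plus an error
of norm $\ell^Ce^{-5s/4}$. Up to an error of this size, its compression is $\widehat K_B+K'$ with $K'$
even and supported outside $Y_3$. The spectrum of this sum consists of the sums of eigenvalues of the
two terms. Hence the excitation energies of $\widehat K_B$ embed in those of $H_B$, with error
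$e^{C\ell}e^{-5s/16}\le e^{-s/4}$.

(iii) If $\diam\Lambda\le L_{k+1}$, then $|\Lambda|\le e^{C\ell^4}$. Apply the lemma to
$U^*H_\Lambda U$ with $A=\Lambda\setminus\bigcup_BY_2(B)$. This operator is a constant plus
$G+\sum_BD_B$, and its compression is a constant plus $\sum_B\widehat K_B$, in both cases up to
$C|\Lambda|e^{-5s/4}$. So the excitation energies of $H_\Lambda$ and of $\sum_B\widehat K_B$ agree up
to $e^{-s/4}$.

Items (ii) and (iii) prove (b).

\emph{Step 2: restoring the potential.} In the rest of the proof $B$ runs over the members of
$\mathcal B_k$ that are not $k$-resonant. The gap of $H_B(v')$ is at least $\delta_k/2$. By (i) and
(ii), the gap of $K_B$ is at least $\delta_k/4$. In particular $\psi_B$ has definite parity.

Choose a unitary $U_B\in\Al_{Y_2}$ of definite parity such that $U_B\vac$ is the normalized vector
$P_{A_B}\psi_B$. Put $K'_B=U_B^*(K_B-\min\operatorname{spec}K_B)U_B$. Its ground state is within
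$2e^{-r/10}$ of $\vac$. With $Q=Q_{Y_3}$ we thus have
\[
QK'_BQ\ge\tfrac15\delta_kQ,\qquad \|K'_B-QK'_BQ\|\le4\|K_B'\|e^{-r/10}\le e^{-2s}.
\]
Take $U'=U\prod_BU_B$. In $G$, replace the terms supported in $Y_3$ by
\[
QK'_BQ=2g_kN_{Y_3}+h_{Y_3}.
\]
Here $h_{Y_3}\ge0$, because $2g_k|Y_3|\le\delta_k/5$. Thus $\gamma'_x=2g_k$ on $Y_3$. Remove from $G$
the tails attached to these $B$. All other terms of $G$ commute with the $U_B$ and are kept. This
defines $G'$. The new perturbation $V'$ consists of the conjugates of $V$ and of those tails, and of
the differences $K'_B-QK'_BQ$. Then $U'^*H_\Lambda^{R_k}U'=\text{const}+G'+V'$.

\emph{Step 3: contracting the rectangles.} Let $\rho(x,y)$ be the least cost of a chain of sites from
$x$ to $y$. A step from $z$ to $z'$ costs $|\pi(z)-\pi(z')|$, except that a jump within a single $B$
is free. Some optimal chain jumps at most once in each $B$; let $n$ be its number of jumps.

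Each jump covers a $\pi$-distance at most $2L$. Each $B$ contains a point of $R$, so by
\eqref{sparse} a portion of the chain with $m+1$ jumps costs at least $M_{k-1}/2$. Hence
$n\le m+2(m+1)\rho(x,y)/M_{k-1}$, and
\[
|\pi(x)-\pi(y)|\le\rho(x,y)+2Ln\le(1+1/\ell)\rho(x,y)+2Lm .
\]
Define
\[
\pi'_i(x)=\min_y\big[\pi_i(y)+(1+1/\ell)\rho(x,y)\big],\qquad
\kappa'=\frac{\kappa-1/\ell}{1+1/\ell}.
\]
Then $|\pi'-\pi|\le2Lm$, so $h'\le\ell L\le s^2$. The map $\pi'$ is constant on each $B$ and on the
fibres of $\pi$. For every $X$,
\begin{equation}\label{contr}
\kappa'\diam_{\pi'}X\le(\kappa-1/\ell)\dpi X,\qquad |\pi'(X)|\le|\pi(X)| .
\end{equation}

\emph{Step 4: the new frame.} Conjugation by the $U_B$ does not change the $\pi'$-image of a support.
By \eqref{contr} the weight of a term does not increase, so the bound on $U'^*a^-_xU'$ is preserved.
A fibre of $\pi'$ has at most $s^{3d}$ sites, so the other norms grow at most by this factor. With
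\eqref{tails} we get $\|V'\|_s\le e^{-s}$ and $\|G'\|_s\le e^{2\ell}$.

It remains to check \eqref{slack}. Outside the sets $Y_3$, $\gamma_x$ is unchanged and $\Sigma_x$ does
not increase. Let $x\in Y_3(B)$. A term of $G'$ that contains $x$ and has positive $\pi'$-diameter
must leave $B$, so its $\pi$-diameter is at least $r/2$. By \eqref{contr},
$\Sigma'_x\le e^{-r/2\ell}\le g_k/6$. We have therefore obtained an $s$-frame with slack $3g_k/2$.

Now iterate Lemma \ref{kam}. The slack stays above $g_k$. The losses in the rate, over all steps and
all levels, are governed by the small sums $\sum_n(2/3)^n/s_0$ and $\sum_k1/\ell_k$. So $\kappa$ never
falls below half of its initial value. This proves (a).
\end{proof}

We also need to know that low excitation energies are insensitive to the potential far from the
resonant set.

\begin{lemma}\label{insens}
Let $k\ge1$ and assume $(S_j)$ for $j<k$. Let $B$ be a rectangle and let $v'$ be real with
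$\|v'-v\|_1\le\delta_{k-1}/2$. Let $x\in B$ satisfy $\dist(x,R_{k-1}(B))>4\ell_k^{11}$. Then the
expectations of $n_x$ in any two normalized eigenvectors of $H_B(v')$ with excitation energy at most
$g_{k-1}/2$ differ by at most $e^{-\ell_k^{11}/10}$.
\end{lemma}

\begin{proof}
Put $r=\ell_k^{11}$ and take a frame for $H_B^{R_{k-1}}(v')$ with $r\le s\le2r$. Let $A$ be the ball
of radius $r$ around $x$ in $B$. By $(*)$, Lemma \ref{agmon} applies to $U^*H_B(v')U-E_0$ with
$\Theta^2\le e^{2\ell_k-r/2}$. So, after conjugation, both eigenvectors lie within $(2\Theta)^{1/2}$
of the range of $P_A$. The operator $U^*n_xU$ is within $Ce^{-r}$ of an element of $\Al_A$, and the
compression of such an element to the range of $P_A$ is a scalar.
\end{proof}

\section{Counting the resonances}

Let $\mathcal P$ be the set of parameters $(\theta,\omega,\mu,\e,\lambda)$ with $\omega$ (taken modulo
$1$) satisfying \eqref{dio}, $|\mu|\le\ell_0/2$ and $|\e|,|\lambda|\le\e_0(\ell_0)$. Call a hull
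\emph{tame} if its supremum norm and its Lipschitz constant are at most $\ell_0/4$.

\begin{proposition}\label{wegner}
With probability tending to one as $\ell_0\to\infty$, the hull is tame and $(S_k)$ holds for all $k$
and all parameters in $\mathcal P$.
\end{proposition}

Eigenvalue differences are not monotone in the potential, so the usual proof of the Wegner estimate
is not available. We show that they vanish to order at most $\ell_k$. A resonance then costs roughly
$\delta_k^{1/\ell_k}$, and $\ell_k^2$ simultaneous resonances are rare enough for a union bound over
all parameters.

\subsection*{A sublevel estimate}

Call a power series in one variable \emph{$N$-transversal} if all its coefficients have modulus at
most $1$ and some coefficient of order at most $N$ has modulus at least $e^{-N}$. For a power series
$F=\sum F_{\mathbf n}t^{\mathbf n}$ in several variables, put
$|F|_\varrho=\sum|F_{\mathbf n}|\varrho^{n_1+n_2+\cdots}$.

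\begin{lemma}\label{sub}
Let $\varphi_1,\dots,\varphi_q$ be $N$-transversal and $0<\varrho\le e^{-10N}$. Let $F_1,\dots,F_q$ be
power series in $t\in\mathbb C^q$ with $|F_a(t)-\varphi_a(t_a)|_\varrho\le\varrho^{4N}$. Then
\[
\operatorname{meas}\{t\in[-\varrho^2,\varrho^2]^q:\ |F_a(t)|\le\delta\text{ for all }a\}
\le\big(32\varrho^{-1}\delta^{1/8N}\big)^q .
\]
\end{lemma}

\begin{proof}
Consider the radii $10^{-i}\varrho$, $0\le i\le2N+2$, which all lie in $[\varrho^2,\varrho]$. At each
of them the largest term of $\varphi_a$ has order at most $N$ and modulus at least $\varrho^{3N}$.
This order is monotone in the radius, so it takes the same value $j_a$ at three consecutive radii. At
the middle one, $\varrho_a$, the other terms add up to at most $2/9$ of the largest. Set
$t_a=\varrho_aw_a$ and divide $F_a$ by the coefficient of that largest term. We obtain
\[
\widetilde F_a(w)=w_a^{j_a}+\mathcal E_a(w),\qquad |\mathcal E_a|_1\le1/2 .
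\]
On the set in question, $|\widetilde F_a|\le\delta':=\delta\varrho^{-3N}$.

Call a series \emph{reduced} if its degree in each $w_a$ is less than $j_a$. Reduced series form a
space of dimension at most $N^q$. In each monomial that is not reduced, substitute
$w_a^{j_a}=\widetilde F_a-\mathcal E_a$ for the first possible $a$, and repeat on the part containing
$\mathcal E_a$. This converges geometrically and gives a linear decomposition
\[
P=P_0+\sum_a\widetilde F_aP_a,\qquad P_0\text{ reduced},\qquad \sum_{a\ge1}|P_a|_1\le2|P|_1 .
\]
Apply it $q$ times. The monomials in $\widetilde F$ of degree less than $q$ then have reduced
coefficients, and there are fewer than $4^q$ of them. Polynomials of degree less than $4N$ in each
variable form a space of dimension $(4N)^q$. So there is such a polynomial $P$, with $|P|_1=1$, for
which all these reduced coefficients vanish. It satisfies $|P(w)|\le(2\delta')^q$ on our set.

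For every complex $z$ we have $\int_{-1}^1\big((1+|z|)/|w-z|\big)^{1/2}dw\le8$. By factorization and
H\"older's inequality, a polynomial $p$ in one variable of degree less than $4N$ therefore satisfies
$\int_{-1}^1|p(w)|^{-1/8N}dw\le8|p|_1^{-1/8N}$. Some coefficient of $P$ has modulus at least
$(4N)^{-q}$. Integrating one variable at a time and following this coefficient, we get
$\int_{[-1,1]^q}|P(w)|^{-1/8N}dw\le16^q$. Chebyshev's inequality concludes the proof.
\end{proof}

\subsection*{Transversality}

We propagate the following property.
\begin{quote}
$(T_k)$\quad For every rectangle $\Lambda$ of diameter at most $L_{k+1}$, the operator
$H_\Lambda(v)$ has at most $2^{m_k}$ excitation energies in $[0,g_k]$. Moreover there is
$u:\Lambda\to\eta_k^2\Z$, supported on at most $m_k$ sites and with $\|u\|_1\le g_k^2$, such that the
excitation energies of $H_\Lambda(v+u)$ in $[0,g_k]$ are simple and $\eta_k$-separated.
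\end{quote}
We call such a $u$ a \emph{splitting direction} for $\Lambda$.

Let $k\ge1$, assume $(T_{k-1})$, and let $\diam B\le L_k$. Write $g=g_{k-1}$ and $D=2^{m_{k-1}}$, and
let $u_B$ be a splitting direction for $B$. Let $p$ be the first index with $E_p-E_{p-1}\ge g/4D$,
where the list of eigenvalues of $H_B(v)$ is completed by $+\infty$. Then $p\le D$ and
$E_{p-1}-E_0\le g/4$.

For complex $w$ with $\|w\|_1\le3g^2$, the corresponding $p$ eigenvalues of $H_B(v+w)$ stay separated
from the others. So the resultant
\begin{equation}\label{res}
\Delta^B_c(w)=\prod_{i\ne j,\ i,j<p}\big(E_i(w)-E_j(w)-c\big),\qquad |c|\le3g_k,
\end{equation}
is holomorphic in $w$. Each of its factors has modulus at most $1$. By $(T_{k-1})$,
\[
|\Delta_c^B(u_B)|\ge(\eta_{k-1}/2)^{D^2}\ge e^{-\sqrt{\ell_k}} .
\]
The $j$-th Taylor coefficient of $z\mapsto\Delta^B_c(zu_B)$ has modulus at most $3^{-j}$. It follows
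that
\begin{equation}\label{trans}
z\mapsto\Delta_c^B(zu_B)\quad\text{is $\ell_k$-transversal.}
\end{equation}
For $k=0$ and $B=\{x\}$ with $|v_x|\le2\delta_0$, we take $p=2$ and let $u_B$ be the indicator of $x$.
Then $\Delta_c^B(w)=c^2-(v_x+w_x)^2$, and \eqref{trans} holds again.

\begin{lemma}\label{ST}
The conditions $(S_0),\dots,(S_k)$ imply $(T_k)$.
\end{lemma}

\begin{proof}
We argue by induction, so \eqref{trans} is available. By $(S_k)$, fewer than $q_k$ members of
$\mathcal B_k$ are $k$-resonant. Suppose $\|v'-v\|_1\le g_k^2$, and consider a sum
$\sum_Be_B\le3g_k$ as in Proposition \ref{msa}(b). Each non-resonant $B$ must be in its ground state,
and each resonant $B$ in one of its $p$ lowest states. So there are at most
$(2^{m_{k-1}})^{q_k}=2^{m_k}$ such sums. This proves the first part of $(T_k)$.

Take $u=\sum_{B\text{ resonant}}z_Bu_B$, with the $z_B$ independent and uniform in $[0,g_k^3]$. Fix
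two different choices of eigenvalue indices, and a rectangle $B$ in which they differ. Suppose that
the two sums are at most $3g_k$ and within $3\eta_k$ of each other. Then
$|\Delta^B_c(z_Bu_B)|\le3\eta_k$, where $|c|\le3g_k$ and $c$ depends only on the other $z$'s. By Lemma
\ref{sub} with $q=1$, $N=\ell_k$ and $\varrho=e^{-\ell_k^9}$, this has probability at most
\[
g_k^{-3}\exp(-\ell_k^{2\alpha-1}/9)<4^{-m_k}.
\]
So for some choice of the $z_B$ all sums in $[0,3g_k]$ are $3\eta_k$-separated.

Round the values of $u$ towards zero to multiples of $\eta_k^2$. This moves each sum by at most
$m_k\eta_k^2$, so the sums in $[0,2g_k]$ are now $2\eta_k$-separated. Since $e^{-s_k/5}\le\eta_k/2$,
Proposition \ref{msa}(b) shows that $u$ is a splitting direction.
\end{proof}

\subsection*{Variation of the hull}

\begin{proof}[Proof of Proposition \ref{wegner}]
The hull is almost surely Lipschitz, so it is tame with probability tending to one. Fix $k$ and write
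$\ell=\ell_k$, $q=q_k$. We bound the probability that $f$ is tame, that $(S_j)$ holds on all of
$\mathcal P$ for $j<k$, and that $(S_k)$ fails somewhere in $\mathcal P$.

\emph{Step 1: reduction to finitely many events.} After a shift of $\theta$, there are $q$ disjoint
$k$-resonant rectangles $B_1,\dots,B_q$ within distance $2M_k$ of the origin. Choose a
$\delta_k^2$-net inside $\mathcal P$ with at most $e^{C\ell^\alpha}$ points. At a point of the net all
the $B_a$ have gap at most $2\delta_k$. For $k\ge1$, Lemma \ref{ST} provides splitting directions
$u_a=u_{B_a}$ at that point. For $k=0$ we use the indicators.

Record the point of the net, the $B_a$, the $u_a$, and the sets $R^a=R_{k-1}(B_a)$ (empty if $k=0$).
Each $R^a$ and each support of a $u_a$ has at most $m_{k-1}$ points. So the number of possible records
is at most $e^{C\ell^\alpha}e^{C\ell^8}$.

Fix a record. Let $\mathcal F$ be the Borel set of tame hulls that, at the recorded parameters, satisfy
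$(S_j)$ for $j<k$, give every $B_a$ a gap at most $2\delta_k$, and admit the recorded $R^a$ and $u_a$.
It is enough to prove that
\begin{equation}\label{goal}
\PP(\mathcal F)\le\exp(-\ell^{\alpha+1}/20).
\end{equation}
Indeed, the sum of this bound over all records and all $k$ tends to zero as $\ell_0\to\infty$.

\emph{Step 2: interpolation.} Let $Y$ be the union over $a$ of the support of $u_a$ and of the set of
sites of $B_a$ within distance $4\ell^{11}$ of $R^a$. It is a union of at most $\ell^3$ pieces of
diameter at most $8\ell^{11}$. Write $\theta_x=\theta+\omega x$. By \eqref{dio}, the phases of $Y$ are
$C_0(4M_k)^{-\tau}$-separated. Those of a single piece are separated by
$\iota=C_0(8\ell^{11})^{-\tau}$.

For $y\in Y$ let $Y_y=\{x\in Y\setminus\{y\}:\|\theta_x-\theta_y\|_{\T^b}<\iota/2\}$. This set has at
most one point in each piece. With $\Gamma(\vartheta)=b^{-1}\sum_j\sin^2(\pi\vartheta_j)$ and
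$J=\ell^{22\tau+12}=\ell^{\alpha-3}$, define
\[
\phi_y(\vartheta)=\big(1-\Gamma(\vartheta-\theta_y)\big)^J
\prod_{x\in Y_y}\frac{\Gamma(\vartheta-\theta_x)}{\Gamma(\theta_y-\theta_x)},
\qquad f_a=\sum_yu_a(y)\phi_y .
\]
The product is bounded by $e^{C\ell^8}$. The function $\phi_y$ equals $1$ at $\theta_y$ and vanishes at
the phases of $Y_y$. At the remaining phases of $Y$ its first factor is at most $e^{-c\ell^{12}}$. So
$f_a$ is a trigonometric polynomial of degree at most $2J$, determined by the record, and
\begin{equation}\label{interp}
\sup|f_a|\le e^{C\ell^8},\qquad |f_a(\theta_x)-u_a(x)|\le e^{-\ell^{11}}\quad(x\in Y).
\end{equation}
Here $u_a$ is extended by zero outside $B_a$. Put $f_t=\sum_at_af_a$.

\emph{Step 3: the measure of a slice.} Let $f\in\mathcal F$ and $\varrho=e^{-\ell^9}$. Using the
resultants \eqref{res} of the hull $f$, define
\[
F_a(t)=\Delta_0^{B_a}\big((f_t(\theta_x))_{x\in B_a}\big),\qquad \varphi_a(z)=\Delta_0^{B_a}(zu_a).
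\]
By \eqref{interp}, $F_a$ is holomorphic and bounded by $1$ for $|t|\le\varrho^{1/2}$.

For real $t$ in this range, join the two perturbations $(f_t(\theta_x))_x$ and $t_au_a$ by a segment.
Along it, the derivative of $E_i-E_j$ with respect to $v_x$ is the difference of the expectations of
$n_x$ in the two eigenvectors. For $x\notin Y$ this difference is bounded by Lemma \ref{insens}. For
$x\in Y$ the two perturbations almost coincide, by \eqref{interp} and because the $B_a$ are disjoint.
The resultant has at most $\ell$ factors, so
\[
|F_a(t)-\varphi_a(t_a)|\le e^{-\ell^{11}/20}\qquad\text{for real }t,\ |t|\le\varrho^{1/2}.
\]
For complex $t$ with $|t|\le\varrho^{1/2}/4$, evaluate this difference at
$\Re t+2z\operatorname{Im}t$ and apply the two constants theorem in the upper half of the unit
$z$-disc. The diameter has harmonic measure at least $1/3$ at $z=i/2$, so the difference at $t$ is at
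most $2e^{-\ell^{11}/60}$. Cauchy's estimates give
$|F_a(t)-\varphi_a(t_a)|_\varrho\le4e^{-\ell^{11}/60}\le\varrho^{4\ell}$.

If $t\in[-\varrho^2,\varrho^2]^q$ and $f+f_t\in\mathcal F$, then $|F_a(t)|\le2\delta_k$ for all $a$. By
\eqref{trans} and Lemma \ref{sub},
\begin{equation}\label{slice}
\operatorname{meas}\{t\in[-\varrho^2,\varrho^2]^q:f+f_t\in\mathcal F\}\le\exp(-q\ell^{\alpha-1}/9).
\end{equation}

\emph{Step 4: averaging.} Let $t_*=e^{-\ell^{\alpha-2}}\le\varrho^2$. For an arbitrary hull $f$, the
set $\{t\in[0,t_*]^q:f+f_t\in\mathcal F\}$ also obeys the bound \eqref{slice}: if it is not empty, we
recentre at one of its points.

For $t\in[0,t_*]^q$, adding $f_t$ shifts the Gaussian coefficients in \eqref{hull} by a vector of
Euclidean norm at most $t_*e^{CJ}\le1$. The Cameron--Martin formula and the Cauchy--Schwarz inequality
give $\PP(\mathcal F)^2\le e\,\PP(f+f_t\in\mathcal F)$. Averaging over $t$, we find
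\[
\PP(\mathcal F)^2\le e\,t_*^{-q}\exp(-q\ell^{\alpha-1}/9).
\]
Since $q=\ell^2$, this implies \eqref{goal}.
\end{proof}

\section{Decay of correlations}

By Proposition \ref{wegner}, for almost every $f$ there is a large $\ell_0$ such that $f$ is tame and
all the $(S_k)$ hold on all of $\mathcal P$. We fix this $\ell_0$ and take $\e_0=\e_0(\ell_0)$. It
remains to prove items 1 and 4 of Theorem \ref{main}.

\subsection*{The length $\xi$}

Call a site \emph{$k$-regular} if no $k$-resonant rectangle comes within distance $M_k^{1/2}$ of it.
Take a cube of side $M_k/2$, and a maximal disjoint family of $k$-resonant rectangles within distance
$M_k^{1/2}$ of the cube. By $(S_k)$ this family has fewer than $q_k$ members. Each irregular site of the
cube is within distance $M_k^{1/2}+L_k$ of one of them. So for every $\theta$ the fraction of irregular
sites is at most $Cq_kM_k^{-d/2}\le M_k^{-1/3}$.

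Haar measure is translation invariant. Hence the phases for which the origin is not $k$-regular have
measure at most $M_k^{-1/3}$. Let $k(\theta)$ be the least $k$ such that the origin is $j$-regular for
all $j\ge k$, and put
\[
\xi(\theta)=9s_{k(\theta)}^2 .
\]
Then $\operatorname{meas}\{k(\theta)>k\}\le2M_k^{-1/3}$. Since $M_k$ grows faster than any power of
$s_{k+1}$, all moments of $\xi$ are finite, uniformly in the parameters. From now on $\theta$ is such
that $\xi_y<\infty$ for all $y$.

\subsection*{Uniqueness}

Fix $y$ and $r\ge\xi_y/9$. Choose $k$ with $s_k^2\le r<s_{k+1}^2$, and let $\Lambda_j$ be the cube of
radius $jr$ around $y$. The site $y$ is $k$-regular and $8r\le M_k^{1/2}$, so
$R_k(\Lambda_8)=\emptyset$. Proposition \ref{msa} therefore gives a frame for the true Hamiltonian
$H_{\Lambda_8}$, with
\[
\kappa r\le s\le2\kappa r,\qquad h\le r/8,\qquad g\ge e^{-2r^{1/8}},\qquad \|G\|_s\le e^{\sqrt r}.
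\]

Take any infinite volume ground state, and put $\sH'=U^*\sH U$ and $\Psi'=U^*\Psi$. If we subtract from
$\sH$ the terms of $H$ that meet $\Lambda_8$, what remains commutes with $\Al_{\Lambda_8}$. By $(*)$,
\[
\sH'=G+\sE+\sZ,\qquad \sE\text{ commutes with }\Al_{\Lambda_6},\qquad
\|\sZ\|\le2|\Lambda_6|e^{-\kappa r/2}.
\]
So Lemma \ref{agmon} applies to every $A\subset\Lambda_5$, and its conclusions hold with
$\Theta=e^{-\kappa r/9}$. Letting $t\to\infty$ in part (a) gives $\|Q_{\Lambda_5}\Psi'\|\le\Theta$.

Let $O$ be a local observable supported within distance $r/2$ of $y$. By \eqref{frame}, $U^*OU$ is
within $C_O\Theta$ of some $O_1\in\Al_{\Lambda_1}$. Hence
\[
|\langle O\rangle-\langle0|O_1\vac|\le C_O\Theta .
\]
The number $\langle0|O_1\vac$ does not depend on the ground state. Letting $r\to\infty$ proves
uniqueness.

\subsection*{Decay in time}

Let $O,O'$ be as in Theorem \ref{main}, so that $C_O\le C$. Put
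\[
\varphi=\big(O_1-\langle0|O_1\vac\big)P_{\Lambda_5}\Psi',\qquad \varphi_t=e^{-t\sH'}\varphi .
\]
Then $\|U^*(O-\langle O\rangle)\Psi-\varphi\|\le C\Theta$ and $P_{\Lambda_1}\varphi=0$. By Lemma
\ref{agmon}(a),
\[
\|\varphi_t\|^2=(\varphi,Q_{\Lambda_5}\varphi_{2t})\le C(e^{-2gt}+\Theta).
\]
Consequently
\begin{equation}\label{time}
|\langle O';O\rangle_t|\le C\big(e^{-gt}+e^{-\kappa r/18}\big).
\end{equation}
For $t\ge e^{\sqrt{\xi_y}}$ take $r=(\log t)^2$. Then $gt\ge\sqrt t$, and \eqref{time} is at most
$C_Nt^{-N}$. For smaller $t$ the correlation is at most $2$. Thus, for all $t\ge0$,
\begin{equation}\label{time2}
|\langle O';O\rangle_t|\le C_N\big(1+e^{-\sqrt{\xi_y}}\,t\big)^{-N}.
\end{equation}

\subsection*{Decay in space}

Let $|x-y|\ge\xi_y$ and take $r=|x-y|/9$. Then $U^*O'U$ is supported outside $\Lambda_8$, so it
commutes with $\Pi=P_{\Lambda_3}$. Since $\|\Psi'-\Pi\Psi'\|\le\Theta$,
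\[
|\langle O';O\rangle_t|\le\|\Pi\varphi_t\|+C\Theta .
\]
Let $A=\Lambda_4\setminus\Lambda_2$. The vector $\varphi$ is empty on
$A^+\subset\Lambda_5\setminus\Lambda_1$. By Lemma \ref{agmon}(a), $\|Q_A\varphi_t\|\le C\Theta$ for all
$t$.

A term $h_X$ can fail to commute with $\Pi$ only if $X$ meets both $\Lambda_3$ and its complement. If
such an $X$ is contained in $A$, then $[h_X,\Pi]P_A=0$. Otherwise $\dpi X\ge r/2$. Therefore
\[
\|[\sH',\Pi]\varphi_t\|\le C|\Lambda_6|e^{\sqrt r}\,\Theta\le e^{-\kappa r/10}.
\]
As $\Pi\varphi=0$, Duhamel's formula gives $\|\Pi\varphi_t\|\le te^{-\kappa r/10}$. We use this bound
for $t\le\kappa r/g$ and \eqref{time} for larger $t$. The result is
\begin{equation}\label{space}
\sup_{t\ge0}|\langle O';O\rangle_t|\le Ce^{-\kappa r/20}\le C\eb^{\,|x-y|/720},\qquad |x-y|\ge\xi_y .
\end{equation}
The geometric mean of \eqref{time2} and \eqref{space} gives \eqref{decay} for
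$\langle O';O\rangle_t$. The other ordering follows by taking adjoints. This proves item 1.

\subsection*{The density}

Let $\mu_n\to\mu$. For almost every $\theta$ the ground state is unique at $\mu$ and at every $\mu_n$.
The inequalities that define ground states pass to the limit, so the states converge. By dominated
convergence the averaged density is continuous in $\mu$.

At $\mu=-\sup|f|-1$ all $v_x$ are at least $1$. Then $H_\Lambda\ge(1-C\e_0)N_\Lambda$, and the ground
state is empty. After exchanging particles and holes, the same argument shows that it is full at
$\mu=\sup|f|+1$. So every density in $[0,1]$ is attained, and the proof of Theorem \ref{main} is
complete. \qed

\end{document}
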